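\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\C{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Theorem 1.1}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}

\begin{document}

\title[Obstructed Topological Polynomials by Counting Sheets]{Obstructed Topological Polynomials\\by Counting Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kelsey used self-similar groups to prove a partial converse to the Berstein-Levy Theorem: four kinds of non-hyperbolic mapping schemes are realized by topological polynomials that are not equivalent to complex polynomials. We give a short proof that treats the four kinds at once. By the pigeonhole principle, every topological polynomial has a sheet with at most one critical point. Using this sheet, we turn an arbitrary realization of the scheme into an obstructed one by composing it with a homeomorphism.
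\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

It has been understood since Fatou and Julia that the orbits of the critical points control the dynamics of a rational map. In the 1980s, Thurston determined which post-critically finite branched covers of the sphere are equivalent to rational maps, in terms of systems of curves called obstructions \cite{DH93}. For topological polynomials, the critical orbits alone sometimes settle the question. These orbits are recorded in a finite graph, the \emph{mapping scheme}. The Berstein-Levy Theorem says that if every period of the scheme is an attractor, that is, contains a critical point, then every topological polynomial with this scheme is equivalent to a complex polynomial \cite{Lev85}.

Our subject is the following partial converse, due to Kelsey \cite[Theorem 1.1]{Kel12}.

\begin{theorem}
\label{thm:main}
Let $S$ be a polynomial mapping scheme that has
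\begin{enumerate}
\item a period of length at least two that is free of critical values, or
\item two periods that are free of critical values, or
\item two non-attractor periods, each of length at least two, or
\item four non-attractor periods.
\end{enumerate}
Then some topological polynomial realizing $S$ is equivalent to no complex polynomial.
\end{theorem}

Kelsey's proof rests on Nekrashevych's description of topological polynomials by twisted kneading automata \cite{Nek09}. It builds a special automaton by a hypergraph argument and then computes with Dehn twists in a bimodule. Kelsey notes that an unpublished topological argument of Koch for unicritical schemes could be extended to cases (1) and (2).

Floyd, Kim, Koch, Parry, and Saenz later determined exactly which polynomial mapping schemes have obstructed realizations \cite{FKKPS21}. Their Theorem 3 implies Theorem \ref{thm:main}. Its proof is topological, and uses a combinatorial lemma to construct suitable branched covers, called rose maps. Recently Saenz and Samji solved the corresponding problem for bicritical maps \cite{SS26}. In proving their Theorem 1.2(i), they take a disk around a period and compose the map with a homeomorphism so that the disk becomes invariant. There the disk contains no critical values, so all of its lifts have degree one.

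The device of composing with a homeomorphism to create a Levy cycle is thus not new, and we take it from these works. The difficulty in Theorem \ref{thm:main} is that the periods may contain critical values, so that a disk around them need not have a lift of degree one. Both earlier proofs deal with this by constructing a cover for the purpose.

Our observation is that no such construction is needed, provided that the periods are chosen last. Take \emph{any} realization of $S$, of degree $d$. Its $d$ sheets meet the finite critical points at most $2d-2$ times in total, so one sheet meets at most one of them. We discard the period, if there is one, that contains the corresponding critical value. A disk around the remaining non-attractor periods then has a lift of degree one. The four hypotheses serve only to ensure that at least two points remain. The same proof shows that three periods suffice in (4), as is also known from \cite{FKKPS21}. We do not reprove the full classification of that paper.

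The whole argument is in Section \ref{sec:proof}. It uses two classical facts: a Levy cycle prevents equivalence to a polynomial, and every polynomial mapping scheme has some realization. Both are also taken as known in \cite{Kel12}. We recall their short proofs in Sections \ref{sec:thurston} and \ref{sec:schemes} to keep the paper self-contained.

\section{Thurston equivalence of topological polynomials}
\label{sec:thurston}

Let $f:S^2\to S^2$ be an orientation-preserving branched cover of degree $d\geq2$. Write $C_f$ for its set of critical points and $P_f=\bigcup_{n\geq1}f^{\circ n}(C_f)$ for its post-critical set. We call $f$ a \emph{Thurston map} if $P_f$ is finite. It is a \emph{topological polynomial} if in addition $f^{-1}(\infty)=\{\infty\}$ for some point $\infty$. We then identify $S^2\setminus\{\infty\}$ with $\C$ and call its points \emph{finite}.

Thurston maps $g$ and $p$ are \emph{equivalent} if $\phi_0\circ g=p\circ\phi_1$ for some orientation-preserving homeomorphisms $\phi_0,\phi_1$ that carry $P_g$ onto $P_p$ and are isotopic relative to $P_g$.

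\begin{definition}
A \emph{Levy disk} for a Thurston map $g$ is a closed disk $D$ that $g$ maps homeomorphically onto itself, such that $\partial D$ avoids $P_g$ and has at least two points of $P_g$ on each side.
\end{definition}

The boundary of such a disk is a Levy cycle of length one, so the following is a special case of a well-known fact \cite{Lev85}.

\begin{theorem}
\label{thm:levy}
A Thurston map with a Levy disk is not equivalent to a rational map.
\end{theorem}

\begin{proof}
Let $D$ be a Levy disk for $g$, and suppose that $\phi_0\circ g=p\circ\phi_1$ is an equivalence with $p$ rational of degree $d$. Put $X=\widehat\C\setminus P_p$ and $Y=p^{-1}(X)\subseteq X$. We have $Y\neq X$, because $\#p^{-1}(P_p)=d\,\#P_p-(2d-2)>\#P_p$. In the hyperbolic metrics, the covering $p:Y\to X$ preserves lengths, while the inclusion $Y\to X$ strictly decreases them by the Schwarz Lemma.

The curves $\gamma_i=\phi_i(\partial D)$, $i=0,1$, are homotopic in $X$ and have at least two punctures on each side. Their homotopy class therefore contains a shortest curve, a closed geodesic of some length $\ell>0$. Since $p$ maps $\gamma_1$ homeomorphically onto $\gamma_0$, a homotopy from $\gamma_0$ to the geodesic lifts to a homotopy from $\gamma_1$ to a closed curve of length $\ell$ in $Y$. In $X$ this curve is shorter than $\ell$, a contradiction.
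\end{proof}

\section{Mapping schemes}
\label{sec:schemes}

We use the terminology of \cite{BBLPP00} and \cite{Kel12}.

\begin{definition}
A \emph{polynomial mapping scheme} $S$ of degree $d\geq2$ consists of a finite set $Z=C\cup P$ and maps $\alpha:Z\to P$ and $\nu:Z\to\{1,2,\dots\}$, where $C=\{z:\nu(z)\geq2\}$ and $P=\bigcup_{n\geq1}\alpha^{\circ n}(C)$, such that:
\begin{itemize}
\item $\sum_{z\in Z}(\nu(z)-1)=2d-2$,
\item $\sum_{\alpha(z)=x}\nu(z)\leq d$ for every $x\in Z$, and
\item some point $\infty\in Z$ has $\alpha(\infty)=\infty$ and $\nu(\infty)=d$.
\end{itemize}
A topological polynomial $f$ \emph{realizes} $S$ if $Z$ can be identified with $C_f\cup P_f$ so that $\alpha$ is the restriction of $f$ and $\nu$ is the local degree.
\end{definition}

The requirement that $P$ be the forward orbit of $C$ is implicit in \cite{Kel12}, since no realization can exist without it. The points of $\alpha(C)$ are the \emph{critical values}. A \emph{period} is a cycle of $\alpha$, and it is an \emph{attractor} if it meets $C$. Every attractor contains a critical value, so the periods in cases (1) and (2) of Theorem \ref{thm:main} are non-attractors. Note also that $\alpha^{-1}(\infty)=\{\infty\}$ and that
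\begin{equation}
\label{eq:rh}
\sum_{c\in C\setminus\{\infty\}}(\nu(c)-1)=d-1.
\end{equation}

The next result goes back to Thom \cite{Tho65}; see also \cite{BBLPP00} and \cite[Proposition 5.2]{EKS84}. The proof is a standard induction, and we will use only the statement.

\begin{theorem}
\label{thm:thom}
Every polynomial mapping scheme is realized by a topological polynomial.
\end{theorem}

\begin{proof}
Define the \emph{excess} of a partition to be the sum of $m-1$ over its parts $m$. We claim that partitions $\lambda_1,\dots,\lambda_n$ of $d$ with total excess $d-1$ are the cycle types of permutations $\pi_1,\dots,\pi_n$ whose product is a $d$-cycle.

This is trivial for $d=1$, so let $d\geq2$. A partition with no part $1$ has excess at least $d/2$, so there is at most one such. Hence some $\lambda_j$ has a part $m\geq2$ while all the others have a part $1$. Lower this $m$ to $m-1$ and delete a $1$ from each of the others. Induction gives permutations of $\{1,\dots,d-1\}$, which we extend to fix $d$. Now multiply $\pi_j$ by a transposition $(a\ d)$, with $a$ in one of its $(m-1)$-cycles in $\{1,\dots,d-1\}$. This restores the cycle types. It also multiplies the product by a transposition $(b\ d)$, making it a $d$-cycle. The claim follows.

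Embed $Z$ in $S^2$. For each finite $x\in P$, pad the numbers $\nu(z)$, $z\in\alpha^{-1}(x)$, with $1$'s to get a partition of $d$. By \eqref{eq:rh} the claim applies. The resulting permutations are the monodromy of a connected branched cover $F:\Sigma\to S^2$ that has one point over $\infty$, has these partitions as its local degrees over the points $x$, and has no other branching. By the Riemann-Hurwitz Formula, $\Sigma$ is a sphere. Send the points $z\in Z$ to distinct points of $\Sigma$, with $z$ going to a point over $\alpha(z)$ of local degree $\nu(z)$. Extend this to an orientation-preserving homeomorphism $\iota:S^2\to\Sigma$. Then $F\circ\iota$ realizes the scheme.
\end{proof}

\section{A quadratic example}
\label{sec:quad}

The polynomial $f(z)=z^2+i$ has finite critical orbit
\[0\mapsto i\mapsto i-1\mapsto -i\mapsto i-1.\]
Let $D$ be a thin disk around the segment from $i-1$ to $-i$. One of its two lifts is a thin disk $D'$ around an arc from $-i$ to $1-i$. Choose an orientation-preserving homeomorphism $h$ that carries $D$ onto $D'$, fixes $0$, $i$, $-i$ and $\infty$, and sends $i-1$ to $1-i$. Since $f(1-i)=f(i-1)$, the map $f\circ h$ has the same mapping scheme as $f$, and $D$ is a Levy disk for it. The general proof is the same once we have found the disks $D$ and $D'$.

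\section{Proof of the main result}
\label{sec:proof}

\begin{main}
Let $S$ be a polynomial mapping scheme that has
\begin{enumerate}
\item a period of length at least two that is free of critical values, or
\item two periods that are free of critical values, or
\item two non-attractor periods, each of length at least two, or
\item four non-attractor periods.
\end{enumerate}
Then some topological polynomial realizing $S$ is equivalent to no complex polynomial.
\end{main}

\begin{proof}
Let $f$ be any realization of $S$ (Theorem \ref{thm:thom}), and identify $Z$ with $C_f\cup P_f$.

\smallskip
\emph{Step 1: a sheet with at most one critical point.}
Choose $t\in\C\setminus Z$ on no line through two finite points of $Z$. Let $T$ be the star formed by the segments $[t,x]$, $x\in P\setminus\{\infty\}$. Lifting all the segments from one of the $d$ preimages of $t$ gives a star that $f$ maps homeomorphically onto $T$. Call these $d$ stars the \emph{sheets}. A finite critical point $c$ is the endpoint of exactly $\nu(c)$ lifts of $[t,f(c)]$, so it lies on exactly $\nu(c)$ sheets. By \eqref{eq:rh},
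\[
\sum_{c\in C\setminus\{\infty\}}\nu(c)\ \leq\ 2\sum_{c\in C\setminus\{\infty\}}(\nu(c)-1)\ <\ 2d.
\]
Hence some sheet $T'$ contains at most one critical point. Fix a finite critical value $v$ such that $T'$ has no critical point except possibly its tip over $v$.

\smallskip
\emph{Step 2: the disks.}
Let $\Omega$ be the union of the non-attractor periods that do not contain $v$. In cases (1) and (2), none of the given periods contains $v$. In cases (3) and (4), at most one of them does. So $\#\Omega\geq2$ in every case. Moreover, $f$ permutes $\Omega$, and $\Omega$ contains neither $v$ nor any critical point.

Let $T_\Omega\subset T$ be the union of the segments ending in $\Omega$. Its lift in $T'$ is a compact set without critical points on which $f$ is injective, so $f$ is injective on an open neighborhood $U$ of this lift. For small $\varepsilon>0$, the closed $\varepsilon$-neighborhood $D$ of $T_\Omega$ is a disk in $f(U)$ with $D\cap Z=\Omega$. Then $f$ maps the disk $D'=U\cap f^{-1}(D)$ homeomorphically onto $D$.

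\smallskip
\emph{Step 3: the homeomorphism.}
For $\omega\in\Omega$, let $\omega'$ be the point of $D'$ with $f(\omega')=f(\omega)$. It is interior to $D'$ and is not critical. The sets $\{\omega,\omega'\}$ lie in different fibers of $f$, so there is a bijection $\sigma$ of $S^2$ that exchanges each $\omega$ with $\omega'$ and fixes all other points. It satisfies $f\circ\sigma=f$ and fixes $C$ pointwise.

Since $D\cap P=f(\Omega)$, we have $D'\cap f^{-1}(P)=\sigma(\Omega)$. Since $\sigma$ is injective and $\sigma(Z)\subset f^{-1}(P)$, it sends $Z\setminus\Omega$ outside $D'$. So $\sigma$ takes the points of $Z$ inside $D$ to points inside $D'$, and those outside $D$ to points outside $D'$. Hence there is an orientation-preserving homeomorphism $h$ of $S^2$ with
\[h(D)=D'\qquad\text{and}\qquad h|_Z=\sigma|_Z.\]
(Take any one that carries $D$ onto $D'$, and slide the finitely many points into position on each side of $\partial D'$.)

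Put $g=f\circ h$. As $h$ fixes $C$ pointwise, $g$ has the same critical points and local degrees as $f$. On $Z$ we have $g=f\circ\sigma=f$. So $g$ is a topological polynomial realizing $S$. It maps $D$ homeomorphically onto itself, with $\Omega$ inside $D$ and $v,\infty$ outside. Thus $D$ is a Levy disk, and by Theorem \ref{thm:levy}, $g$ is equivalent to no complex polynomial.
\end{proof}

\section{Other obstructed Thurston maps}
\label{sec:other}

The proof shows a little more than was stated. The realization $f$ was arbitrary, so \emph{every} realization of $S$ becomes obstructed after composition with a suitable homeomorphism that preserves the scheme. Step 2 also works with three non-attractor periods in place of four. Finally, the count applies to maps that are not topological polynomials.

\begin{proposition}
Let $f$ be a Thurston map with at least five cycles in $P_f$ that contain no critical point. Then there is an orientation-preserving homeomorphism $h$ such that $f\circ h$ has the same critical points, local degrees and critical orbits as $f$, and is not equivalent to a rational map.
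\end{proposition}

\begin{proof}
Identify the complement of some point outside $Z=C_f\cup P_f$ with $\C$, and let the star $T$ of Step 1 reach all of $P_f$. The local degrees at the critical points now sum to at most $2(2d-2)<4d$, so some sheet contains at most three critical points. Since $f$ has at least two critical values, we may choose a set $V$ of two or three critical values that contains their images. At least two of the five cycles avoid $V$. Let $\Omega$ be the union of those that do, and repeat Steps 2 and 3 with $V$ in place of $\{v,\infty\}$.
\end{proof}

\section{Open problems}
\label{sec:future}

Our count gives no control over the critical value $v$. This costs nothing under the hypotheses of Theorem \ref{thm:main}, but it matters for some other schemes that have obstructed realizations by \cite{FKKPS21}. We do not know the answer to the following question.

\begin{open}
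Suppose that a polynomial mapping scheme has an obstructed realization. Given an arbitrary realization $f$, is there always a homeomorphism $h$ such that $f\circ h$ is an obstructed realization of the same scheme?
\end{open}

\end{document}
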